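\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{cont}[subsection]{Contents}
\newcommand{\Gal}{\mathrm{Gal}(\overline k/k)}
\newcommand{\et}{\textrm{\rm\'et}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[A parity obstruction on geometrically rational $5$-folds]{A parity obstruction on the Chow groups of certain geometrically rational $5$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of P\'al's statement that Pirutka's quadric fibration has a smooth projective model which is a non-torsion counterexample to the integral Tate conjecture. We construct a Galois-invariant cycle class of codimension two and detect it by an intersection number, which is even for every cycle defined over the ground field. The proof replaces a general position hypothesis that cannot be satisfied, and it yields examples over every finite field of odd characteristic.
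\end{abstract}
\footnotetext[1]{\it 2020 Mathematics Subject Classification. \rm 14C15, 14C25, 14G15, 14M20.}
\maketitle

\section{Introduction}

Fix a field $k$ of characteristic different from two, a non-square $a\in k^*$, and homogeneous coordinates $x,y,z$ on $\mathbb P^2_k$. Given forms $G_1,G_2\in k[x,y,z]$ of even degrees $n_1,n_2$, put $f=x/y$ and $g_i=G_i/y^{n_i}$. We study the quadric threefold $Q$ over $F=k(\mathbb P^2_k)$ with equation
\begin{equation}\label{Q}
x_0^2-ax_1^2-f(x_2^2-ax_3^2)-g_1g_2x_4^2=0,
\end{equation}
under the following conditions.
\begin{enumerate}
\item[(A)] Over a separable closure of $k$, the form $xyG_1G_2$ is a product of pairwise non-proportional linear forms. The polynomials $G_i(0,y,z)$ and $G_i(x,0,z)$ are squares in $k[x,y,z]$ for $i=1,2$.
\item[(B)] The forms $G_1$ and $G_2$ have no common zero on $xy=0$. Each $G_i$ vanishes on a line $\Lambda_i$ which is defined over $k$ and avoids $[0:0:1]$.
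\end{enumerate}
The main example, considered in \cite{Pi} and \cite{Pa}, is
\begin{equation}\label{cube}
G_i=\prod_{h\in H}(l_i+h),\qquad H=\big\{e_xx+e_yy+e_zz\ \big|\ e_x,e_y,e_z\in\{0,1\}\big\},
\end{equation}
where $l_i=b_ix+c_iy+d_iz$ are linear forms over $k$. (Those papers divide $G_2$ by $z^8$ instead of $y^8$, which gives the same quadric.) Let $L$ be the union of lines $xyG_1G_2=0$, and let $U\subset\mathbb P^2_k$ be the complement of the two axes $xy=0$ and of the singular points of $L$. A bar will denote base change to an algebraic closure $\overline k$.

\begin{thm}\label{T1}
Assume {\rm(A)}. There are a smooth projective $k$-variety $X$ and a morphism $\pi:X\to\mathbb P^2_k$ such that $\pi^{-1}(U)$ is the hypersurface \eqref{Q} in $U\times\mathbb P^4$. In particular the generic fibre of $\pi$ is $Q$.
\end{thm}

The point $[\sqrt a:1:0:0:0]$ of $Q$ shows that $X$ is rational over $k(\sqrt a)$. In the next three statements $X$ is the model given in Definition \ref{model}.

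\begin{thm}\label{T2}
Assume {\rm(A)} and {\rm(B)}, and let $k$ be finite. Then neither of the maps
\begin{gather}
CH^2(X)\longrightarrow CH^2(\overline X)^{\Gal},\label{m1}\\
CH^2(X)\otimes\mathbb Z_2\longrightarrow H^4_{\et}(X,\mathbb Z_2(2))\label{m2}
\end{gather}
is surjective.
\end{thm}

\begin{thm}\label{T3}
Assume {\rm(A)}, and let $\ell$ be a prime invertible in $k$. Then $H^i_{\et}(\overline X,\mathbb Z_\ell)$ is zero for odd $i$ and torsion-free for even $i$.
\end{thm}

\begin{cor}\label{C4}
Under the hypotheses of Theorem \ref{T2}, the cycle class map
\begin{equation}\label{m3}
CH^2(X)\otimes\mathbb Z_2\longrightarrow H^4_{\et}(\overline X,\mathbb Z_2(2))^{\Gal}
\end{equation}
has torsion-free target and is not surjective.
\end{cor}

For the forms \eqref{cube} these are Theorems 1.1--1.3 and Corollary 1.4 of P\'al \cite{Pa}, where Theorem \ref{T3} is stated for $\ell=2$ and $i=3,4$. We have had to change the hypothesis. P\'al assumes that no three lines of $L$ are concurrent, and this is never true: the forms $x$, $l_1+h$ and $l_1+h+x$ are linearly dependent. Thus Lemma 2.1 of \cite{Pa}, which asserts that such configurations exist, is incorrect, and the theorems there are vacuous if read literally. For \eqref{cube}, our conditions ask only that the eighteen lines be distinct and that no line $l_1+h=0$ meet a line $l_2+h'=0$ on $xy=0$. They follow from Pirutka's original conditions \cite[\S3]{Pi}, and they can be satisfied over all sufficiently large fields. Other choices of $G_1,G_2$ satisfy (A) and (B) over every finite field of odd characteristic.

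The quadric is due to Pirutka \cite{Pi}, who adapted a construction of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}; see \cite{Li} for a recent generalisation. She uses Arason's theorem to show that the symbol $(a,f,g_1)$ is a non-zero unramified class. She then compares unramified cohomology with the cokernel of \eqref{m1} by means of weight two motivic cohomology. Kwok \cite{Kw} has reproved and extended this comparison. For \eqref{m2}, P\'al adds a theorem of Colliot-Th\'el\`ene and Kahn \cite{CTK} and a finiteness argument, which rests on work of Kahn, Rost and Sujatha and on Kato's conjecture for surfaces. Non-torsion counterexamples of a different kind, coming from classifying spaces, are given in \cite{PY} and \cite{Ka}.

Our proof uses none of these results and no unramified cohomology. We take two planes lying in singular fibres of $\pi$, one over $\Lambda_1$ and one over $\Lambda_2$. A computation of Euler characteristics shows that every cycle of codimension two defined over $k$ meets them with the same parity. From the tame symbols of $f$ and $g_1$ we then build a Galois-invariant class which meets the first plane once and misses the second. This proves the non-surjectivity of \eqref{m1}, \eqref{m2} and \eqref{m3} at the same time.

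Several ingredients come from earlier work. Lemma \ref{norm} is the residue computation of \cite{CTO} and \cite{Pi}, rewritten for tame symbols. Proposition \ref{odd} is an explicit instance of Galois descent on the Gersten complex, as in \cite{CTR}. The sheaf in Lemma \ref{cone} is a spinor sheaf in the spirit of Swan \cite{Sw}, and divisibility of Euler characteristics is used to constrain cycles in \cite{ELW}. The last blow-up in our model is the one in \cite[Lemma 4.2]{Pa}; modifying the base first makes it the only blow-up needed in the total space.

\begin{cont}
Section 2 provides forms satisfying (A) and (B). Section 3 proves Theorem \ref{T2}, taking the model for granted. Section 4 constructs the model. Section 5 deduces Theorem \ref{T3} from an action of $\mathbb G_m$.
\end{cont}

\section{Configurations of lines}

Consider first the forms \eqref{cube}. Modulo $x$, and also modulo $y$, the factors of $G_i$ coincide in pairs, so $G_i$ becomes a square. One of $l_i$ and $l_i+z$ is non-zero at $[0:0:1]$. Hence (A) and (B) reduce to the two requirements stated in the introduction.

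\begin{prop}
There is an absolute constant $C$ such that, if $k$ has more than $C$ elements, then the forms \eqref{cube} satisfy {\rm(A)} and {\rm(B)} for some choice of $b_i,c_i,d_i\in k-\{0,-1\}$.
\end{prop}
\begin{proof}
Two linear forms are non-proportional if some $2\times2$ minor of their coefficient matrix is non-zero. They have no common zero on $x=0$, or on $y=0$, if the minor omitting the corresponding column is non-zero. In each case that we need, the minor can be chosen to be a non-zero polynomial in the $b_i,c_i,d_i$; for the pair $l_i+h$, $l_i+h'$, include a column in which $h$ and $h'$ differ. Multiply these minors together and by $\prod_i b_ic_id_i(b_i+1)(c_i+1)(d_i+1)$. The result is a non-zero polynomial whose degree is at most an absolute constant $C$, so it does not vanish on all of $k^6$.
\end{proof}

\begin{prop}
Over every finite field of odd characteristic there are forms $G_1,G_2$ satisfying {\rm(A)} and {\rm(B)}.
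\end{prop}
\begin{proof}
Let $S_1=\{0,1\}$, and let $S_2\subset\overline k$ consist of $-1$ and the roots of an irreducible cubic over $k$. These sets are disjoint, Galois-stable and of even size. Put $G_i=\prod_{b,c\in S_i}(z+bx+cy)$. Then $G_i(0,y,z)=\prod_{c\in S_i}(z+cy)^{|S_i|}$, and likewise for $G_i(x,0,z)$. Both conditions follow, with $\Lambda_1=\{z=0\}$ and $\Lambda_2=\{z=x+y\}$.
\end{proof}

\section{The parity obstruction}

In this section $k$ is finite, (A) and (B) hold, and $X$ is any variety as in Theorem \ref{T1}. Let $k'=k(\sqrt a)$, let $\sigma$ generate $\mathrm{Gal}(k'/k)$, and let $X'=X\times_kk'$. In the coordinates
$$u_\pm=x_0\pm\sqrt a\,x_1,\qquad v_\pm=x_2\pm\sqrt a\,x_3,\qquad w=x_4,$$
equation \eqref{Q} reads
\begin{equation}\label{split}
u_+u_--fv_+v_-=g_1g_2w^2.
\end{equation}
Over a point of $L\cap U$ the fibre is the cone $u_+u_-=fv_+v_-$. It contains the two planes $\Pi^\pm=\{u_\pm=v_\pm=0\}$, which meet only at the vertex. The rational function $\theta=u_+/v_-$ on this cone satisfies
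\begin{equation}\label{theta}
\theta u_-=fv_+,\qquad\theta v_-=u_+,\qquad\theta\,\sigma(\theta)=f.
\end{equation}

\begin{defn}
For $i=1,2$ choose a $\overline k$-point $p_i$ of $\Lambda_i\cap U$, and let $P_i\subset\overline X$ be the plane $\Pi^-$ in the fibre over $p_i$. For a cycle $\zeta$ of codimension two on $X$, $X'$ or $\overline X$, set
$$\lambda(\zeta)=\deg(\overline\zeta\cdot P_1)-\deg(\overline\zeta\cdot P_2).$$
\end{defn}

\begin{lemma}\label{cone}
Let $K$ be an extension of $k$ in which $a$ is not a square, and suppose that $f\in K^*$ is not a norm from $K'=K(\sqrt a)$. Let $C\subset\mathbb P^4_K$ be the cone $u_+u_-=fv_+v_-$. Then every vector bundle $E$ on $C$ satisfies
$$\chi(C,E)\equiv\chi(\Pi^-,E)\pmod 2,$$
where the right hand side is computed over $K'$.
\end{lemma}
\begin{proof}
Let $I^\pm$ be the ideal sheaf of $\Pi^\pm$ in $C_{K'}$. By \eqref{theta} we have $\theta I^-=I^+$. So $J(s)=\sigma(\theta s)$ is a $\sigma$-semilinear automorphism of $I^-$, and $J^2=f$. Because $E$ is defined over $K$, the map $J$ acts on each $K'$-vector space $H^j(C_{K'},E\otimes I^-)$. If this space has dimension $d$ and $J$ has matrix $M$, then $M\sigma(M)$ is $f$ times the identity, so $f^d$ is the norm of $\det M$. Therefore $d$ is even, and so is $\chi(E\otimes I^-)=\chi(C,E)-\chi(\Pi^-,E)$.
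\end{proof}

\begin{prop}\label{even}
The integer $\lambda(\zeta)$ is even for every $\zeta\in CH^2(X)$.
\end{prop}
\begin{proof}
Since $\Lambda_i$ avoids $[0:0:1]$, the function $f$ on $\Lambda_i$ has a simple zero at the $k$-point $\Lambda_i\cap\{x=0\}$. Norms from $k'(\Lambda_i)$ have even order at this point, so $f$ is not a norm. Thus Lemma \ref{cone} applies to the fibre of $\pi$ over the generic point of $\Lambda_i$. The fibres of $\pi$ form a flat family over $U$, and the planes $\Pi^-$ form a flat family over $(\Lambda_i\cap U)_{k'}$. Euler characteristics are constant in these families, so for every vector bundle $E$ on $X$ we get
\begin{equation}\label{cong}
\chi(P_1,E)\equiv\chi(Q,E)\equiv\chi(P_2,E)\pmod2.
\end{equation}
Now let $S\subset X$ be a subvariety of codimension two, and let $E_\bullet$ be a finite resolution of $\mathcal O_S$ by vector bundles on $X$. The Chern character of $\mathcal O_S$ is $[S]$ plus terms of higher codimension \cite[Chapter 15]{Fu}. Riemann--Roch on the surface $P_i$ therefore gives
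$$\sum_j(-1)^j\chi(P_i,E_j)=\deg(\overline S\cdot P_i),$$
and \eqref{cong} shows that $\lambda(S)$ is even.
\end{proof}

We turn to the invariant class. Let $\Delta$ be a prime divisor on $X$, with valuation $\nu$. The tame symbol $\partial_\Delta(r,s)\in k(\Delta)^*$ of $r,s\in k(X)^*$ is the residue class of the unit $(-1)^{\nu(r)\nu(s)}r^{\nu(s)}s^{-\nu(r)}$. It is multiplicative in each variable, and $\partial_\Delta(r,1-r)=1$. We also need the standard reciprocity law
\begin{equation}\label{rec}
\sum_\Delta\dv\big(\partial_\Delta(r,s)\big)=0,
\end{equation}
an equality of cycles of codimension two on $X$. It says that the Gersten sequence for $K_2$ is a complex; see \cite[\S\S2--3]{Ro}.

\begin{lemma}\label{norm}
For every $\Delta$, the symbol $\partial_\Delta(f,g_1)$ is a norm from $k(\Delta)\otimes_kk'$.
\end{lemma}
\begin{proof}
If $a$ is a square in $k(\Delta)$ then every element is a norm, so assume that it is not. Let $\tau(r,s)$ be the class of $\partial_\Delta(r,s)$ in $k(\Delta)^*$ modulo norms, a group of exponent two. Call $r\in k(X)^*$ \emph{negligible} if it is a square times a $\nu$-unit whose residue is a norm. By the formula for the symbol, $\tau$ is trivial whenever one of its arguments is negligible.

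A non-zero element $m_0^2-am_1^2$ with $m_0,m_1\in k(X)$ is negligible, as we see on dividing by the square of the $m_j$ of least valuation. This applies to $N_1=u_+u_-/w^2$ and $N_2=v_+v_-/w^2$. Put $r=fN_2/N_1$. By \eqref{split} we have $g_1g_2=N_1(1-r)$, so
$$\tau(f,g_1g_2)=\tau(r,1-r)=1.$$
Hence $\tau(f,g_1)=\tau(f,g_2)$, and it suffices to show that one of the two is trivial. Let $\xi\in\mathbb P^2_k$ be the image of the generic point of $\Delta$. There are three cases.
\begin{enumerate}
\item[$(a)$] The point $\xi$ lies on $xy=0$. By (B), some $G_i$ is non-zero at $\xi$. By (A), $g_i$ is then a square times a unit whose value at $\xi$ is a square. So $g_i$ is negligible.
\item[$(b)$] The point $\xi$ does not lie on $xy=0$, and some $G_i$ is non-zero at $\xi$. Then $f$ and $g_i$ are units, so $\partial_\Delta(f,g_i)=1$.
\item[$(c)$] The point $\xi$ does not lie on $xy=0$, and both $G_i$ vanish at $\xi$. Then $f$ is a unit and $\xi$ is a closed point. Every element of the finite field $k(\xi)$ has the form $m_0^2-am_1^2$, so $f$ is negligible.\qedhere
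\end{enumerate}
\end{proof}

\begin{prop}\label{odd}
There is a cycle $\alpha$ of codimension two on $X'$ which is rationally equivalent to $\sigma\alpha$ and satisfies $\lambda(\alpha)=1$.
\end{prop}
\begin{proof}
For each $\Delta$ we choose $\phi_\Delta\in(k(\Delta)\otimes_kk')^*$ of norm $\partial_\Delta(f,g_1)$, as follows. If $\Delta$ does not lie over $xyG_1=0$, the symbol is $1$ and we take $\phi_\Delta=1$. If $\Delta$ lies over $xyG_1=0$ and meets $\pi^{-1}(U)$, then over $U$ it is a component of the family of cones $g_1=0$. In this case the symbol is $f$, and we take $\phi_\Delta=\theta$. For the finitely many remaining $\Delta$ we make any choice allowed by Lemma \ref{norm}.

The cycle $\beta=\sum_\Delta\dv(\phi_\Delta)$ on $X'$ is rationally equivalent to zero, and $\beta+\sigma\beta=0$ as a cycle by \eqref{rec}. So $\sigma$ exchanges the positive and negative parts of $\beta$. If $\alpha$ is the positive part, then $\beta=\alpha-\sigma\alpha$, which proves the first assertion.

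On the family of cones, $\theta$ has divisor $\Pi^+-\Pi^-$, because the component $u_+=v_-=0$ of its numerator cancels against that of its denominator. Hence over $U$ the cycle $\alpha$ is the reduced subscheme $g_1=u_+=v_+=0$. It misses $P_2$, since $g_1(p_2)\neq0$, and it meets $P_1$ only at the vertex of the cone over $p_1$. Near that vertex put $w=1$, and choose $r$ so that $r$ and $g_1g_2$ are local coordinates on $\overline U$ at $p_1$. By \eqref{split}, the functions $r,u_+,u_-,v_+,v_-$ are local coordinates on $\overline X$. In these coordinates $\alpha$ is $u_+=v_+=0$ and $P_1$ is $r=u_-=v_-=0$. The intersection is transverse, so $\lambda(\alpha)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The class of $\overline\alpha$ is Galois-invariant by Proposition \ref{odd}. It is not in the image of \eqref{m1}, by Proposition \ref{even}. Cup product with the class of $P_1-P_2$ extends $\lambda$ to a $\mathbb Z_2$-linear map $H^4_{\et}(\overline X,\mathbb Z_2(2))\to\mathbb Z_2$. This map sends the image of $CH^2(X)\otimes\mathbb Z_2$ into $2\mathbb Z_2$ and the class of $\overline\alpha$ to $1$. So \eqref{m3} is not surjective. Finally, \eqref{m3} is the composite of \eqref{m2} with
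$$H^4_{\et}(X,\mathbb Z_2(2))\longrightarrow H^4_{\et}(\overline X,\mathbb Z_2(2))^{\Gal}.$$
The latter map is surjective by the Hochschild--Serre spectral sequence, as $k$ has cohomological dimension one. Therefore \eqref{m2} is not surjective.
\end{proof}

\begin{rem}
Although we do not need it, Theorem \ref{T2} passes to every smooth projective $X_1$ birational to $X$. Let $\Gamma\subset X\times X_1$ be the closure of the graph. Then $\Gamma^t\circ\Gamma$ is the diagonal plus a combination of subvarieties $T\subset X\times X$ which do not dominate the second factor. Let $W$ be the normalisation of the image of such a $T$ in that factor. Computing $T_*\overline\alpha$ on the normalisation of $T$ shows that it is the push-forward of a Galois-invariant element of $CH_3(\overline W)$. Since $\dim W\leq4$, this element is a Weil divisor class, a cycle of top dimension, or zero. It therefore comes from $W$, by Hilbert's Theorem 90 and the vanishing of Brauer groups of finite fields. Hence $\Gamma^t_*\Gamma_*\overline\alpha-\overline\alpha$ comes from $CH^2(X)$. So $\lambda\circ\Gamma^t_*$, which is intersection with $\Gamma_*(P_1-P_2)$, is even on $CH^2(X_1)$ and odd on the invariant class $\Gamma_*\overline\alpha$. The proof above now applies to $X_1$.
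\end{rem}

\section{Construction of the model}

From now on $k$ is any field of characteristic different from two, and we assume only (A). Write $g=g_1g_2$. For a smooth surface $B$ with function field $F$, write
$$\dv_B(f)=D_f+2A_f,\qquad\dv_B(g)=D_g+2A_g,$$
where $D_f$ and $D_g$ are reduced and effective.

\begin{lemma}\label{base}
There is a smooth projective surface $B$, obtained from $\mathbb P^2_k$ by blowing up points outside $U$, on which $D_f$ and $D_g$ are smooth and meet transversally. All components of $\overline D_f$ and $\overline D_g$ are rational.
\end{lemma}
\begin{proof}
Our centres will be Galois-stable, so we may work over a separable closure of $k$. First blow up the singular points of $L$. The preimage of $L$ becomes a simple normal crossings divisor with rational components, and it contains $D_f$ and $D_g$.

We claim that $D_f$ and $D_g$ have no common component. This is clear for the strict transforms of lines. Suppose that $f$ has odd order along the exceptional curve over $p$. Then $p$ lies on one of the axes. The order of $g$ along this curve is congruent modulo two to the number of lines of $G_1G_2=0$ through $p$. That number is the order of vanishing at $p$ of the restriction of $G_1G_2$ to the axis, and it is even by (A). This proves the claim.

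Next blow up the singular points of $D_f$ and of $D_g$. At such a point one of the two divisors has multiplicity two and the other has multiplicity zero. So both $f$ and $g$ have even order along the new exceptional curves. The new $D_f$ and $D_g$ are therefore the strict transforms of the old ones, and they are smooth and transverse.
\end{proof}

\begin{defn}\label{model}
With $B$ as in Lemma \ref{base}, consider the vector bundle
$$\mathcal V=\mathcal O_B^{\oplus2}\oplus\mathcal O_B(A_f)^{\oplus2}\oplus\mathcal O_B(A_g)\subset F^5.$$
The quadratic form \eqref{Q} maps $\mathcal V$ to $\mathcal O_B$. Let $Y\subset\mathbb P(\mathcal V)$ be the scheme of isotropic lines. After trivialising $\mathcal O_B(A_f)$ and $\mathcal O_B(A_g)$ locally and adjoining $\sqrt a$, its equation is
\begin{equation}\label{local}
u_+u_--sv_+v_--tw^2=0,
\end{equation}
where $s$ and $t$ are local equations of $D_f$ and $D_g$. Let $Z\subset Y$ be the curve $s=x_0=x_1=x_4=x_2^2-ax_3^2=0$. It is defined over $k$, and $\overline Z$ is the disjoint union of two copies $Z_\pm$ of $\overline D_f$, with $v_\pm=0$ on $Z_\pm$. We define $X$ to be the blow-up of $Y$ along $Z$, and $\pi$ to be the composite $X\to Y\to B\to\mathbb P^2_k$.
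\end{defn}

\begin{proof}[Proof of Theorem \ref{T1}]
The projective scheme $Y$ is flat over $B$ with generic fibre $Q$, so $Y$ and $X$ are geometrically integral. Over $U$ the divisors $A_f$, $A_g$ and $D_f$ are zero, so $\pi^{-1}(U)$ is as stated. It remains to check that $\overline X$ is smooth.

At a singular point of $\overline Y$, differentiating \eqref{local} gives
$$u_+=u_-=sv_+=sv_-=tw=0,\qquad v_+v_-\,ds+w^2\,dt=0.$$
Suppose that $w\neq0$. Then $t=0$, so $dt\neq0$, so $v_+v_-\neq0$, so $s=0$. But then $ds$ and $dt$ are linearly independent, a contradiction. Hence $w=0$. Now $v_+$ and $v_-$ do not both vanish, so $s=0$, $ds\neq0$ and $v_+v_-=0$. Thus $\overline Y$ is smooth away from $\overline Z$.

By symmetry it suffices to consider $Z_+$, near which we put $v_-=1$. The functions $s,u_+,u_-,v_+,w$ are part of a system of local coordinates on $\mathbb P(\overline{\mathcal V})$, and they cut out $Z_+$. Equation \eqref{local} is a quadratic form in these five functions. So, locally on $Z_+$, the exceptional divisor is the hypersurface
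$$\hat u_+\hat u_--\hat s\hat v_+-t\hat w^2=0$$
in $Z_+\times\mathbb P^4$, where hats denote the corresponding homogeneous coordinates. This hypersurface is smooth, because $t$ has only simple zeros on $Z_+$. A variety is smooth along a smooth Cartier divisor, so $\overline X$ is smooth.
\end{proof}

\section{Cohomology of the model}

We use the following form of the Bia{\l}ynicki-Birula decomposition \cite{BB}; see \cite[\S3]{Br} for this statement and its history. It holds in every characteristic.

\begin{thm}\label{bb}
Let $\mathbb G_m$ act on a smooth projective variety $V$ over $\overline k$. Then the fixed locus is smooth, and $V$ has a finite filtration by closed subsets whose successive differences are Zariski locally trivial affine space bundles over the connected components of the fixed locus.
\end{thm}

\begin{lemma}\label{fixed}
There is an action of $\mathbb G_m$ on $\overline X$ such that every component of the fixed locus is a point, a rational curve or a rational surface.
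\end{lemma}
\begin{proof}
The coordinates $u_+,u_-,v_+,v_-,w$ split $\overline{\mathcal V}$ into five line bundles. Give these coordinates the weights $2,-2,1,-1,0$. This action preserves $\overline Y$ and fixes $\overline Z$ pointwise, so it lifts to $\overline X$.

Since the weights are distinct, the fixed locus of $\mathbb P(\overline{\mathcal V})$ consists of the five coordinate sections. The first four lie in $\overline Y$, and the fifth meets $\overline Y$ in a copy of $\overline D_g$. So a fixed component which is not contained in the exceptional divisor is birational to $\overline B$ or to a component of $\overline D_g$.

On the normal bundle of $Z_+$ in $\mathbb P(\overline{\mathcal V})$, the coordinates $s,u_+,u_-,v_+,w$ have the weights $0,3,-1,2,1$, which are again distinct. So the fixed points in the exceptional divisor over $Z_+$ lie on five sections, each a copy of $\overline D_f$. The same holds over $Z_-$. The curves involved are rational by Lemma \ref{base}.
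\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A smooth projective rational variety of dimension at most two over $\overline k$ has no cohomology of odd degree with coefficients in $\mathbb Z/\ell$. An affine space bundle over such a variety therefore has no compactly supported cohomology of odd degree. By Theorem \ref{bb}, Lemma \ref{fixed} and the long exact sequences of the filtration, $H^i_{\et}(\overline X,\mathbb Z/\ell)=0$ for odd $i$. Now use the exact sequence
$$0\to H^i_{\et}(\overline X,\mathbb Z_\ell)/\ell\to H^i_{\et}(\overline X,\mathbb Z/\ell)\to H^{i+1}_{\et}(\overline X,\mathbb Z_\ell)[\ell]\to0.$$
For odd $i$ it shows that the finitely generated $\mathbb Z_\ell$-module $H^i_{\et}(\overline X,\mathbb Z_\ell)$ is zero, and that $H^{i+1}_{\et}(\overline X,\mathbb Z_\ell)$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
The target of \eqref{m3} is torsion-free by Theorem \ref{T3}. We saw in the proof of Theorem \ref{T2} that the class of $\overline\alpha$ lies outside the image.
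\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.
\bibitem{Br} P. Brosnan, \emph{On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}, Invent. Math. \textbf{161} (2005), 91--111.
\bibitem{CTK} J.-L. Colliot-Th\'el\`ene and B. Kahn, \emph{Cycles de codimension $2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory \textbf{11} (2013), 1--53.
\bibitem{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.
\bibitem{CTR} J.-L. Colliot-Th\'el\`ene and W. Raskind, \emph{$K_2$-cohomology and the second Chow group}, Math. Ann. \textbf{270} (1985), 165--199.
\bibitem{ELW} H. Esnault, M. Levine and O. Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristic of coherent sheaves}, arXiv:1207.1883.
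\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, Berlin, 1998.
\bibitem{Ka} M. Kameko, \emph{On the integral Tate conjecture for finite fields}, arXiv:1408.2636.
\bibitem{Kw} M. Y. Kwok, \emph{On Galois descent of Chow groups over finite fields}, arXiv:2612.02119.
\bibitem{Li} W. Li, \emph{On computation of unramified cohomology over non-closed fields}, arXiv:2606.29107.
\bibitem{Pa} A. P\'al, \emph{On the Chow groups of certain geometrically rational $5$-folds}, arXiv:1207.4703, version dated December 15, 2013.
\bibitem{Pi} A. Pirutka, \emph{Sur le groupe de Chow de codimension deux des vari\'et\'es sur les corps finis}, Algebra Number Theory \textbf{5} (2011), 803--817.
\bibitem{PY} A. Pirutka and N. Yagita, \emph{Note on the counterexamples for the integral Tate conjecture over finite fields}, arXiv:1401.1620.
\bibitem{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.
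\bibitem{Sw} R. G. Swan, \emph{$K$-theory of quadric hypersurfaces}, Ann. of Math. (2) \textbf{122} (1985), 113--153.
\end{thebibliography}
\end{document}
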